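# Segre cones and the non-Gorenstein locus of Schubert varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** In every simply laced type, the transversal singularity of a Schubert variety along any component of its non-Gorenstein locus is a cone over a Segre product $\mathbb P^a\times Y$. The same holds for the non-Cartier locus of any Weil divisor. We also determine exactly the types in which the Woo–Yong description of the Gorenstein locus holds: $A_n$, $B_2$, $B_3$, $C_3$, $D_4$ and $G_2$. Finally, we prove that description for all cominuscule Schubert varieties.

## Introduction

Let $G$ be a simple adjoint group over $\mathbb C$ and $X_w=\overline{BwB/B}$ a Schubert variety. The transversal slice to the cell of $v\le w$ is $N_{v,w}=X_w\cap B^-vB/B$. Local questions in $G/P$ reduce to $G/B$ by smooth pullback. Consider the following property of a Schubert variety.

**(WY)** Every irreducible component of the non-Gorenstein locus is an irreducible component of the singular locus.

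Equivalently, a point is Gorenstein if and only if the generic points of all singular components through it are Gorenstein.

**Previous results.** Woo and Yong [WY] conjectured (WY) in type $A$. Perrin [Pe] stated it in all types, proved it for minuscule Schubert varieties, and expected it for cominuscule ones. The strongest results known to me are those of Dou [Do]:

- (WY) holds in type $A$, as does its analogue for the non-Cartier locus of any Weil divisor.
- The analogue holds in every type for torsion local divisor classes. The proof uses finite computer calculations. This covers rank two.
- (WY) fails for a family in type $D$, starting with $D_5$.

This leaves two questions. What are the components of the non-Gorenstein locus when (WY) fails? In which types does (WY) hold? We answer the first in simply laced types and the second completely.

**Theorem A.** *Let $G$ be of type $A$, $D$ or $E$, and let $N=N_{v,w}$.*

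1. *$\operatorname{Pic}(N\setminus\{v\})\ne0$ if and only if $N$ is the affine cone, with vertex $v$, over a Segre product $\mathbb P^a\times Y$, where $a\ge1$ and $Y$ is a projective variety of positive dimension. In particular, $N$ has this form whenever $X_v$ is a component of the non-Cartier locus of a Weil divisor on $X_w$.*
2. *$X_v$ is a component of the non-Gorenstein locus of $X_w$ if and only if $N$ is such a cone with $Y$ Gorenstein and $\omega_Y\not\cong\mathcal O_Y(-a-1)$. It is then a component of the singular locus if and only if $Y$ is smooth.*

**Theorem B.** *Property (WY) holds for all Schubert varieties of $G/B$ if and only if $G$ has type $A_n$, $B_2$, $B_3$, $C_3$, $D_4$ or $G_2$.*

**Theorem C.** *Property (WY) holds for all cominuscule Schubert varieties.*

**What is new.** In type $A$ and in the minuscule case, $Y$ is forced to be a projective space. So Theorem A contains Perrin's result and Dou's type $A$ theorem, and extends them to all Schubert varieties of types $D$ and $E$. In Theorem B, the new cases are the positive results for $B_3,C_3,D_4$ and the negative results for $B_n,C_n$ ($n\ge4$) and $F_4$. In Theorem C, the new case is the Lagrangian Grassmannian. No proof uses a computer or depends on [Do].

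We encode a line bundle on the punctured slice by affine lines parallel to roots, in the spirit of [GKM]. If these lines are not concurrent, the roots form a product (Section 3). An induction on descents lifts this product to the variety (Section 4).

## 1. Slices

Let $T\subset B$ be a maximal torus, $\Phi\supset\Phi^+$ the roots, and $\Lambda=\mathbb Z\Phi$. Every root is primitive in $\Lambda$. Put
$$\Psi_v=\Phi^+\cap v\Phi^+=\{\gamma>0:s_\gamma v>v\}.$$
We identify $\bigoplus_{\gamma\in\Psi_v}\mathfrak g_{-\gamma}$ with $B^-vB/B$ by $Z\mapsto\exp(Z)v$. We call $\mathfrak g_{-\gamma}$ the *axis* of $\gamma$. Its coordinate $x_\gamma$ has weight $\gamma$. The *support* of $Z$ is the set of $\gamma$ with $x_\gamma(Z)\neq 0$. For $\gamma\in\Phi^+\setminus\Psi_v$, the root subgroup $U_{-\gamma}$ fixes $v$.

The slice $N=N_{v,w}$ is irreducible, normal and Cohen–Macaulay, of dimension $\ell(w)-\ell(v)$. A neighbourhood of $v$ in $X_w$ is isomorphic to $\mathbb A^{\ell(v)}\times N$, compatibly with Schubert subvarieties [KL, BK]. Write $N^\circ=N\setminus\{0\}$.

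Every Weil divisor on $X_w$ is equivalent to a $B$-stable one. If $X_v$ is a component of its non-Cartier locus, the divisor therefore gives a nontrivial line bundle on $N^\circ$. The non-Gorenstein locus is the case of the canonical divisor. Such an $X_v$ is a component of the singular locus exactly when $N^\circ$ is smooth.

Let $E=E(v,w)=\{\gamma\in\Psi_v:s_\gamma v\le w\}$. These are the roots whose axes lie in $N$. Let $\sigma$ be the convex cone generated by $E$, and let $A\subset E$ be the set of roots on its extremal rays. Two elements of $A$ are *adjacent* if they span a two-dimensional face. We use four standard facts.

**(S1)** The closure of a nonzero $T$-orbit contains an axis, so $\mathcal O(N)$ is finite over $\mathbb C[x_\gamma:\gamma\in E]$. Hence all its weights lie in $\sigma$, and $\dim\sigma\le\dim N\le|E|$. If $\dim N=\dim\sigma$, then $N$ is toric. In that case $E=A$ and $\mathcal O(N)=\mathbb C[\sigma\cap M]$, where the lattice $M\supset\mathbb ZA$ is generated by some roots in $\sigma$.

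**(S2)** Let $\Pi$ be a subspace spanned by roots and $G_\Pi\supset T$ the Levi subgroup with roots $\Phi\cap\Pi$. The orbit $G_\Pi v$ is its flag variety and meets $X_w$ in a union of Schubert varieties. So $N^\Pi=N\cap\bigoplus_{\gamma\in\Pi}\mathfrak g_{-\gamma}$ is a union of slices for $G_\Pi$. If $\Pi$ is the span of a face of $\sigma$, the coordinate projection is a limit of a one-parameter subgroup and retracts $N$ onto $N^\Pi$. Then $N^\Pi$ is irreducible, hence a single slice.

**(S3)** Let $\Pi$ be a plane. Dihedral Bruhat order gives the following.

- If $\gamma$ is extremal in $\Psi_v\cap\Pi$, then $|\Psi_{s_\gamma v}\cap\Pi|=|\Psi_v\cap\Pi|-1$.
- If $\gamma\in\Psi_v\cap\Pi$ is not extremal, the two extremal roots $\gamma_1,\gamma_2$ satisfy $s_{\gamma_i}v<s_\gamma v$, already for $G_\Pi$.
- A slice for $G_\Pi$ of dimension $d$ contains exactly $d$ axes. If $d\ge2$, these include both extremal ones. If $d\ge3$, they include two consecutive roots, which form a basis of $\Lambda\cap\Pi$.

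Such a slice has finite class group. Indeed, a rank-two Schubert variety has as many boundary divisors as the rank of its Picard group.

**(S4)** If $s=s_\alpha$ is simple and $sv<v\le sw<w$, then
$$N_{v,w}=\overline{U_{-\alpha}N_{v,sw}}.$$
Indeed, $U_{-\alpha}$ preserves $N_{v,w}$. It does not preserve the divisor $N_{v,sw}$, because its nontrivial elements lie in $BsB$.

The next lemma is essentially due to Dyer [Dy].

**Lemma 1.** *For $\gamma\in E$ the following are equivalent:*

1. *$\gamma\in A$;*
2. *$\gamma$ is extremal in $\Psi_v\cap\Pi$ for every plane $\Pi\ni\gamma$;*
3. *$\ell(s_\gamma v)=\ell(v)+1$.*

*Proof.* By (S3), each of (1) and (3) implies (2). Counting $\Psi_{s_\gamma v}$ plane by plane shows that (2) implies (3).

Assume (2). Take $\rho$ regular dominant and put $\rho'=v\rho$, so that $\Psi_v$ consists of the roots positive on both. The vector
$$f=(\rho',\gamma)\rho+(\rho,\gamma)s_\gamma\rho'$$
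is orthogonal to $\gamma$. Let $\delta\in\Psi_v\setminus\{\gamma\}$. In the plane of $\gamma$ and $\delta$, let $\delta_0\in\Psi_v$ be the root next to $\gamma$ on the side of $\delta$. The neighbour on the other side, $-s_\gamma\delta_0$, is not in $\Psi_v$. So $\rho$ and $s_\gamma\rho'$ are either both positive on $\delta_0$ or both positive on $s_\gamma\delta_0$. Since $s_\gamma f=f$, we get $(f,\delta_0)>0$, and hence $(f,\delta)>0$. This proves (1). ∎

## 2. The lines of a line bundle

Assume $\dim N\ge2$. Let $\mathcal L$ be a line bundle on $N^\circ$, and choose a $T$-linearization. The punctured axis of $\gamma\in E$ is $T/\ker\gamma$. The restriction of $\mathcal L$ to it is given by a character of $\ker\gamma$, that is, by a coset $c_\gamma\in\Lambda/\mathbb Z\gamma$. Let
$$\lambda_\gamma=c_\gamma+\mathbb R\gamma$$
be the corresponding affine line. We call $\mathcal L$ *skew* if the lines $\lambda_\gamma$, $\gamma\in A$, have no common point.

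**Lemma 2.**

(a) *If $N'\subset N$ is a slice for a rank-two Levi subgroup, the lines of the axes of $N'$ are concurrent. In particular, the lines of adjacent elements of $A$ meet.*

(b) *If $\mathcal L$ is nontrivial and not skew, then $G$ is not simply laced and $N^\circ$ is smooth.*

Part (b) is a form of Dou's torsion theorem. We give a direct proof.

*Proof.* (a) By (S3), some power $\mathcal L^r$ is trivial on $N'\setminus\{0\}$, with $T$ acting by a character $r\chi$. All the lines of $N'$ pass through $\chi$. The last assertion follows from (S2).

(b) Let $\chi$ be the common point of the lines of $A$. Lemma 1, (S3), part (a) and induction on $\ell(s_\gamma v)$ show that $\chi\in\lambda_\gamma$ for all $\gamma\in E$.

Suppose first that $\chi\in\Lambda$. After twisting, we may assume $0\in c_\gamma$ for all $\gamma$. Let $P=N^\circ/\mathbb G_m$ for a contracting one-parameter subgroup. This is a normal unirational projective variety, whose $T$-fixed points are the images of the axes.

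The stabilizer in $\mathbb G_m$ of a point acts on $\mathcal L$ by a constant character along the closure of its $T$-orbit in $N^\circ$. That closure contains a punctured axis, so the character is trivial. By Kempf's descent lemma [DN, Théorème 2.3], $\mathcal L$ descends to $P$, with weight zero at every fixed point.

Its pullback to an equivariant resolution of $P$ has degree zero on all $T$-stable curves. These generate the Chow group of curves [FMSS], so the pullback is numerically trivial. A smooth projective unirational variety is simply connected [Se], so the pullback is trivial. By normality $\mathcal L$ is trivial, a contradiction.

Thus $\chi\notin\Lambda$. Choose points $\chi+m_\gamma\gamma\in c_\gamma$. Then $m_\gamma\notin\mathbb Z$, while $m_\gamma\gamma-m_\delta\delta\in\Lambda$. So no two elements of $E$ form a basis of the root lattice of their plane. This excludes simply laced $G$. In type $G_2$, (S3) shows that $N$ is a normal surface, so $N^\circ$ is smooth.

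In the other types, any two elements of $E$ are orthogonal long roots in a plane of type $B_2$, and $m_\gamma\in\frac12+\mathbb Z$. By (S1), $N$ is toric, with some lattice $M$. The kernel of the action of $T$ on $N$ acts on $\mathcal L$ by a single character, so all $c_\gamma$ lie in one coset of $M$. Hence $(\gamma+\delta)/2\in M$ for all $\gamma,\delta\in E$.

A root $\sum r_\gamma\gamma\in\sigma$ has $r_\gamma\in\frac12\mathbb Z$ and $\sum r_\gamma^2\in\{\frac12,1\}$, so $\sum r_\gamma\in\mathbb Z$. The vectors $(\gamma+\delta)/2$ therefore generate $M$. Thus $N\cong\mathbb C^{|E|}/\{\pm1\}$, and $N^\circ$ is smooth. ∎

## 3. Skew lines force a product of roots

In Sections 3 and 4, $\Phi$ is simply laced and roots have squared length $2$. In this section, $A$ is any set of positive roots, each spanning an extremal ray of $\sigma=\operatorname{cone}(A)$. The edge ratios used below come from the theory of Minkowski summands [Sh]. See [HPS] for a related product theorem for $0/1$-polytopes.

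**Lemma 3.** *Suppose that $\gamma=p(\gamma)+q(\gamma)$ for all $\gamma\in A$, and that any two adjacent roots have the same value of $p$ or the same value of $q$. Then $A=p(A)+q(A)$. For $p\ne p'$ in $p(A)$ and $q\ne q'$ in $q(A)$, the vectors $p'-p$ and $q'-q$ are orthogonal, and at least one is a root.*

*Proof.* We first show that, for every root $\beta$,
$$(z,\beta)\le\max_{\gamma\in A}(\gamma,\beta)\qquad\text{for all }z\in p(A)+q(A).\tag{1}$$
Choose a linear form $h$ positive on $A$. If one of $\pm\beta$ lies in $A$, choose $h$ very small on it compared with the other elements of $A$. Those other elements have $(\gamma,\beta)\in\{-1,0,1\}$. So on $A$, the value $(\gamma,\beta)$ is a nondecreasing function of $(\gamma,\beta)/h(\gamma)$.

In the polytope $\sigma\cap\{h=1\}$, every vertex has an increasing edge path to the face maximizing $(\cdot,\beta)$. Along an edge, the changes of $p$ and $q$ are zero and the change of $\gamma$, in some order. Hence $(p(\gamma),\beta)$ and $(q(\gamma),\beta)$ are nondecreasing along these paths. They are constant on the maximizing face, whose graph is connected. This proves (1).

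Join $p\in p(A)$ to $q\in q(A)$ when $p+q\in A$. This bipartite graph is connected. Suppose that
$$\gamma=p+q,\qquad u=p'+q,\qquad u'=p+q'$$
lie in $A$, with $p'\ne p$ and $q'\ne q$. Put $z=p'+q'=u+u'-\gamma$.

Apply (1) to $-\gamma$. It gives $2-(u,\gamma)-(u',\gamma)\le1$. By symmetry we may assume $(u,\gamma)=1$, so $\beta=u-\gamma$ is a root. Since $u$ and $\gamma$ are extremal, $\pm\beta\notin A$.

Apply (1) to $\beta$. It gives $2+(u',\beta)\le1$, so $(u',\beta)=-1=(\gamma,\beta)$. Thus $p'-p\perp q'-q$, and $z=s_\beta u'$ is a root.

Finally, apply (1) to the root $z$. It gives $z\in A$. So every path of length three in the bipartite graph closes up, and the graph is complete. The argument therefore applies to all $p\neq p'$ and $q\neq q'$. ∎

**Proposition 4.** *For $\gamma\in A$, let $\lambda_\gamma$ be an affine line parallel to $\gamma$. Suppose that lines of adjacent roots meet, but that the lines have no common point. Then*
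$$A=A_1+\dots+A_r,\qquad r\ge2,\quad|A_k|\ge2,$$
*where the affine spans of the $A_k$ have pairwise orthogonal directions. For $\gamma\ne\delta$, the lines $\lambda_\gamma,\lambda_\delta$ meet if and only if $\gamma,\delta$ differ in exactly one summand. For some $k$, all nonzero differences of elements of $A_k$ are roots.*

*Proof.* The rays of a three-dimensional face are roots of a rank-three system, no three of them coplanar. If there are more than three, the system is $A_3$. Viewing its roots as edges of $K_4$, they form a triangle-free graph, hence a four-cycle. In cyclic order around the face they then satisfy $\gamma_1+\gamma_3=\gamma_2+\gamma_4$. So the roots on the rays of such a face form a triangle or a parallelogram.

For adjacent $\gamma,\delta$, with $P=\lambda_\gamma\cap\lambda_\delta$, define a transport map $\lambda_\gamma\to\lambda_\delta$ by $P+t\gamma\mapsto P+t\delta$. Around a triangle the transport is trivial, because three pairwise meeting lines with independent directions are concurrent.

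Around a parallelogram, consecutive intersection points differ by vectors $r_i\gamma_i$ with $\sum r_i\gamma_i=0$. So $(r_i)$ is proportional to $(1,-1,1,-1)$. The transport shifts the parameter by $\pm\sum r_i=0$.

The two-skeleton of a polytope is simply connected. We can therefore choose points $c(\gamma)\in\lambda_\gamma$ such that, for adjacent roots,
$$c(\gamma)-c(\delta)=t_{\gamma\delta}(\gamma-\delta).$$
The numbers $t_{\gamma\delta}$ agree on the three sides of a triangle and on opposite sides of a parallelogram. So for each value $t$ that occurs, there is a function $p_t$ on $A$ that changes like $\gamma$ along edges of value $t$ and is constant along the others. Normalize these so that $\sum_tp_t(\gamma)=\gamma$. Then $c=\sum_t t\,p_t+\text{const}$.

If only one value $t$ occurred, $c(\gamma)-t\gamma$ would be a common point of the lines. So at least two values occur. Lemma 3, applied to each $p_t$, gives the orthogonal decomposition $A=\sum_tp_t(A)$. It also shows that if one summand has a nonzero difference that is not a root, then all nonzero differences in the other summands are roots.

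Now take $\gamma\ne\delta$ and put $d_t=p_t(\gamma)-p_t(\delta)$. Since $\delta+d_t$ is a root, $(d_t,2\delta+d_t)=0$, and so $d_t\perp\gamma+\delta$. The lines meet exactly when $\sum t\,d_t\in\operatorname{span}(\gamma,\delta)$. This means that $\sum t\,d_t$ is proportional to $\gamma-\delta=\sum d_t$, that is, only one $d_t$ is nonzero. ∎

## 4. Proof of Theorem A

Let $\mathcal L$ be a nontrivial line bundle on $N^\circ$. Then $\dim N\geq 2$, and $\mathcal L$ is skew by Lemma 2. So Proposition 4 applies.

### 4.1. The roots

First, $E=A$. Otherwise choose $\theta\in E\setminus A$ with $\ell(s_\theta v)$ minimal. By Lemmas 1 and 2(a), $\theta=\gamma+\delta$ for some $\gamma,\delta\in A$ whose lines meet. So $\gamma,\delta$ differ in just one summand. Take a nonzero difference $d$ from another summand, with $\gamma+d\in A$. Then
$$|\gamma+d-\delta|^2=6+|d|^2\ge8.$$
This forces $\gamma+d=-\delta$, which is impossible for positive roots.

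Choose a summand all of whose nonzero differences are roots. Let $a+1$ be its cardinality and $H$ its direction space. Projecting orthogonally onto $H$ and $H^\perp$, we obtain
$$E=A=\{\varepsilon_i+q:0\le i\le a,\ q\in Q\},\qquad a\ge1,\quad|Q|\ge2,\tag{2}$$
with $\varepsilon_i\in H$ and $Q\subset H^\perp$. Moreover,
$$\lambda_{\varepsilon_i+q}\cap\lambda_{\varepsilon_j+q'}=\varnothing\qquad\text{if }i\ne j\text{ and }q\ne q'.\tag{3}$$

Since $\varepsilon_i+q$, $\varepsilon_j+q$ and their difference are roots, we have $(\varepsilon_k,\varepsilon_i-\varepsilon_j)=\delta_{ki}-\delta_{kj}$. So the $\varepsilon_i-\varepsilon_j$ form a root system of type $A_a$, and the $\varepsilon_i$ are its standard weights. There are no other roots in $H$: for a root $\alpha\in H$, the numbers $(\alpha,\varepsilon_i)=(\alpha,\varepsilon_i+q)$ are integers with sum $0$ and sum of squares $2$.

Let $S\subset G$ be the subgroup of type $A_a$ with these roots. Its Weyl group $W_S$ permutes the $\varepsilon_i$ and fixes $H^\perp$. Put
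$$Q^+=\{\mu\in H^\perp:\varepsilon_i+\mu\in\Phi^+\text{ for all }i\}\supset Q.$$
As an $S$-module, the sum of the axes of the roots $\varepsilon_i+\mu$, $\mu\in Q^+$, is $V\otimes\mathbb C^{Q^+}$. Here $V$ is the dual standard module. We call the part with fixed $i$ *row $i$*. Every pure tensor $\xi\otimes y$ is $S$-conjugate into row $0$.

**Lemma 5.** *Let $0\ne\xi\in V$ and $\mathfrak a_\xi=\xi\otimes\mathbb C^{Q^+}$. Then $\mathfrak a_\xi$ is an abelian subalgebra. If $Z\in\mathfrak a_\xi$, $\alpha\in\Phi^+\setminus H$ and $e\in\mathfrak g_{-\alpha}$, then $[Z,[Z,e]]\in\mathfrak a_\xi$. If $\alpha\perp H$, then already $[Z,e]\in\mathfrak a_\xi$.*

*Proof.* Conjugate by $S$ so that $\mathfrak a_\xi$ is row $0$. A sum $2\varepsilon_0+\mu+\mu'$ has inner product $2$ with $\varepsilon_0-\varepsilon_1$. If it were a root, it would equal $\varepsilon_0-\varepsilon_1$. Then $(\varepsilon_0+\mu)+(\varepsilon_1+\mu')=0$, which is impossible. So $\mathfrak a_\xi$ is abelian.

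If $\alpha\perp H$, then $S$ fixes $e$. When $\varepsilon_0+\mu+\alpha$ is a root, all its $W_S$-conjugates are positive. This proves the last assertion.

In general, the conjugate of $e$ is supported on $W_S\alpha$. So each component of the double bracket has weight $-\delta$, where $\delta=\alpha'+\gamma_1+\gamma_2$, with $\alpha'\in W_S\alpha$ and $\gamma_1,\gamma_2$ in row $0$. Put $\beta_i=\varepsilon_0-\varepsilon_i$ for $i\ne0$. Since $\alpha'\notin H$, we have $(\delta,\beta_i)\ge1$. In particular $\delta$ is nonzero, hence a root.

Take $\tau\in W_S$ with $\tau\alpha'=\alpha$. Both $\tau\delta$ and
$$\tau(\delta-\beta_i)=\alpha+\tau(\gamma_1-\beta_i)+\tau\gamma_2$$
are sums of positive roots. Hence $\delta\ne\beta_i$, and $(\delta,\beta_i)=1$ for every $i\neq0$. Thus $\delta=\varepsilon_0+\mu$ with $\mu\in H^\perp$. The same sums show that all $\varepsilon_j+\mu$ are positive, so $\mu\in Q^+$. ∎

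### 4.2. The variety

**Proposition 6.** *Suppose a slice $N$ and a line bundle on $N^\circ$ satisfy (2) and (3), with the $\varepsilon_i-\varepsilon_j$ roots. Then $N$ is stable under scalar multiplication and consists of pure tensors in $V\otimes\mathbb C^Q$.*

*Proof.* We use induction on $\ell(w)$. Choose a simple reflection $s=s_\alpha$ with $sw<w$.

**Case 1: $sv>v$.** The group $U_{-\alpha}$ preserves $N$ and translates $x_\alpha$, so $N\cong\mathbb A^1\times N_0$. The divisor class of $\mathcal L$ is pulled back from $N_0$. It is Cartier at $(1,0)$, hence at the origin. All the lines then pass through the weight of the fibre at the origin, contradicting (3).

**Case 2: $sv<v$ and $v\not\le sw$.** The lifting property gives $sv\le sw$. The simple root $\alpha$ is not in $E(sv,sw)$, so it is not in the cone generated by that set. By (S1), $x_\alpha$ vanishes on $N_{sv,sw}$.

Conjugation by a representative of $s$ therefore maps $N_{sv,sw}$ linearly into $N$. By dimension the map is onto. Transport the data and apply the induction hypothesis.

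**Case 3: $sv<v\le sw$.** Put $N'=N_{v,sw}$ and $E'=E(v,sw)\subset A$. By Lemma 2(a) and (3), roots that are adjacent in $\operatorname{cone}(E')$ have the same $i$ or the same $q$. Lemma 3 gives
$$E'=\{\varepsilon_i+q:i\in I,\ q\in Q'\}.$$
We claim that $N'$ is stable under scalars and consists of pure tensors supported on $E'$. If $|I|,|Q'|\ge2$, this is the induction hypothesis. Otherwise it suffices to show that every root $\theta\in\operatorname{cone}(E')$ lies in $E'$, and that $T$ induces the scalars.

- Suppose $I=\{i\}$. Put $\beta=\varepsilon_i-\varepsilon_j$ with $j\neq i$. It has inner product $1$ with all of $E'$, and $\beta\notin\sigma$ because $\varepsilon_i+q$ is extremal. So $(\theta,\beta)=1$, and $\theta$ is a convex combination of elements of $E'$. All roots have equal length, so $\theta\in E'$. The coroot $\beta^\vee$ acts by scalars.
- Suppose $|Q'|=1$. The elements $\gamma_i$ of $E'$ have pairwise inner product $1$. They are linearly independent, so $T$ induces the scalars. If $\theta=\sum r_i\gamma_i\notin E'$, then $(\theta,\gamma_i)=r_i+\sum_jr_j$ equals $1$ for every $i$. This contradicts $2=(\theta,\theta)=\sum_j r_j$.

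This proves the claim. Let $0\ne e\in\mathfrak g_{-\alpha}$ and $u_t=\exp(te)$, which fixes $v$. By (S4), the points $u_t\exp(Z)v$, for $Z\in N'$ and $t\in\mathbb C$, are dense in $N$. We show that they form a set $\exp(K)v$, where
$$K\text{ consists of pure tensors of }V\otimes\mathbb C^{Q^+}\text{ and is stable under }T\text{ and scalars.}\tag{4}$$

If $\alpha\in H$ or $\alpha\perp H$, take $K=\{\operatorname{Ad}(u_t)Z\}$. In the first case $u_t\in S$. In the second, $\operatorname{Ad}(u_t)Z=Z+t[e,Z]$ and Lemma 5 applies.

Now suppose $\alpha\notin H\cup H^\perp$. Put $Z_1=-[Z,e]$ and $Z_2=\frac12[Z,[Z,e]]$. By Lemma 5, $[Z,Z_2]=0$, so
$$\operatorname{Ad}(\exp(-Z))e=e+Z_1+Z_2.$$
We have $[e,Z_1]=0$, since $\gamma+2\alpha$ is never a root for $\gamma>0$. Applying $\operatorname{ad}Z$ to this identity twice gives $[e,Z_2]=0$ and then $[Z_1,Z_2]=0$.

The support of $Z_1$ is disjoint from $\Psi_v$. Indeed, suppose $\gamma\in E'$ and $\gamma+\alpha\in\Psi_v$. Moving the axis of $\gamma$ by $u_t$ shows that $\gamma+\alpha\in E$. But by (2), a root that is a difference of two elements of $E$ lies in $H$ or in $H^\perp$.

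So $\exp(t(e+Z_1))$ fixes $v$, and
$$u_t\exp(Z)v=\exp(Z)\exp(tZ_2)v=\exp(Z+tZ_2)v.$$
Take $K=\{Z+tZ_2\}$. Its elements are pure tensors by Lemma 5. It is $T$-stable, and the substitution $(Z,t)\mapsto(cZ,t/c)$ shows that it is stable under scalars. This proves (4).

Let $\delta\in\Psi_v$ occur in the support of a point of $K$. Since roots lie on a sphere, $\delta$ is a vertex of the convex hull of that support. So $\overline K$, being stable under $T$ and scalars, contains the axis of $\delta$. (A similar use of equal root lengths appears in [CK].) Hence $\delta\in E$.

Finally, write an element of $K$ as $\xi\otimes y+\xi\otimes y'$, with $y\in\mathbb C^Q$ and $y'\in\mathbb C^{Q^+\setminus Q}$. The support of the second term misses $E$, hence misses $\Psi_v$. The two terms commute by Lemma 5, so
$$\exp(\xi\otimes y+\xi\otimes y')v=\exp(\xi\otimes y)v.$$
Thus $N$ is the closure of the linear projection of $K$ to $V\otimes\mathbb C^Q$. The proposition follows. ∎

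### 4.3. Conclusion

By Proposition 6, $N$ is the cone over an irreducible subvariety of $\mathbb P(V)\times\mathbb P(\mathbb C^Q)$ containing all coordinate points. The torus $T\cap S$ has a dense orbit on the first factor and acts trivially on the second. So this subvariety is $\mathbb P^a\times Y$. We have $\dim Y\ge1$ because $|Q|\ge2$.

Conversely, for such a cone,
$$\operatorname{Pic}(N^\circ)=\operatorname{Pic}(\mathbb P^a\times Y)/\mathbb Z\,\mathcal O(1,1),$$
and the class of $\mathcal O(1,0)$ is nonzero. This proves part 1.

The punctured cone is Gorenstein, or smooth, exactly when $Y$ is. Suppose $Y$ is Gorenstein. Since $N$ is normal and Cohen–Macaulay, it is Gorenstein exactly when $\mathcal O(-a-1)\boxtimes\omega_Y$ is a power of $\mathcal O(1,1)$. This means $\omega_Y\cong\mathcal O_Y(-a-1)$, which proves part 2. ∎

**Corollary 7.** *In types $A_n$ and $D_4$, and for minuscule Schubert varieties of simply laced groups, every component of the non-Cartier locus of a Weil divisor is a component of the singular locus. In particular (WY) holds.*

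*Proof.* We show that $Y$ is smooth. It is irreducible and $T$-stable, and it contains all coordinate points. Its coordinates are indexed by $R=\varepsilon_0+Q$. If $R$ is linearly independent, $Y$ is the whole projective space. Each element of $R$ has inner product $1$ with $\beta=\varepsilon_0-\varepsilon_1$. No two elements sum to $\beta$, since $\beta\notin\sigma$.

In type $A$, write $\beta=e_1-e_2$. For each $j$, the set $R$ contains at most one of $e_1-e_j$ and $e_j-e_2$. So $R$ is independent.

In type $D_4$, the roots having inner product $1$ with $\beta$ are the vertices of a cube, and $R$ contains no antipodal pair. So $R$ is independent or is a square face. In the latter case $Y$ is $\mathbb P^3$ or a quadric $x_1x_3=cx_2x_4$ with $c\ne0$.

In the minuscule case, $v$ is maximal in $vW_P$, so $\Psi_v\subset v(\Phi^+\setminus\Phi_P)$. No two of these roots sum to a root, so their squared distances are at most $4$. By (2), $|q-q'|^2=2$ for distinct $q,q'\in Q$. The elements of $R$ thus have pairwise inner product $1$ and are independent. ∎

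## 5. Rank at most three

In rank two, no line bundle is skew, so Lemma 2(b) gives (WY). The next lemma also applies to Levi subgroups.

**Lemma 8.** *Let $N$ be a slice for a group of semisimple rank three. Suppose that $\sigma$ has four rays and $\mathcal L$ is skew. Call a two-dimensional face of $\sigma$ a side, and call it thick if it contains an element of $E\setminus A$. If no two opposite sides are thick, then $\dim N=3$. Otherwise $N^\circ$ is smooth.*

*Proof.* The root system contains four roots with no three coplanar, so it is $A_3$, $B_3$ or $C_3$.

Suppose two opposite sides are thick. Their planes have type $A_2$ or $B_2$. In these root systems, any two such planes meet in a line spanned by a root. This line meets $\sigma$ only in $0$, so each of the two planes contains at least four root lines. Both therefore have type $B_2$, and in suitable standard coordinates
$$A=\{e_1\pm e_3,\ e_2\pm e_3\}.\tag{5}$$

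Return to the general case. Order $A$ cyclically as $\gamma_1,\dots,\gamma_4$, and put $P_i=\lambda_{\gamma_i}\cap\lambda_{\gamma_{i+1}}$. Then $P_i-P_{i-1}=r_i\gamma_i$ with $\sum r_i\gamma_i=0$. Since $\mathcal L$ is skew, all $r_i$ are nonzero. So the $P_i$ are the vertices of a tetrahedron, and the lines of opposite rays are disjoint.

Let $\theta\in E\setminus A$ lie between $\gamma_i$ and $\gamma_{i+1}$. By Lemma 2(a), $\lambda_\theta$ passes through $P_i$. It lies in the plane $P_{i-1}P_iP_{i+1}$ and avoids $P_{i\pm1}$. So it misses the lines of the other two rays, and the lines of elements of $E\setminus A$ on the two neighbouring sides. We obtain:

> (∗) If the lines of two elements of $E\cap\partial\sigma$ meet, then these elements lie on a common side, or they are elements of $E\setminus A$ on opposite sides.

Next, $E\subset\partial\sigma$. Otherwise take an interior $\theta\in E$ with $\ell(s_\theta v)$ minimal. By Lemmas 1 and 2(a), it lies between two elements of $E\cap\partial\sigma$ whose lines meet. By (∗) we are in case (5), whose only interior root is
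$$e_1+e_2=(e_1+e_3)+(e_2-e_3).$$
But then (S3) and Lemma 2(a) show that the lines of two opposite rays meet, a contradiction.

Let $\gamma\in A$ and $x=s_\gamma v$. By Lemma 1, $\dim N_{x,w}=\dim N-1$. For $\delta\in E(x,w)$, consider the rank-two slice from $v$ to $s_\delta x$ in the plane of $\gamma$ and $\delta$. It contains the axis of $\gamma$ and at least one other axis. By Lemma 2(a) and (∗), this plane is that of one of the two sides through $\gamma$. For each of these two planes $\Pi$, (S2) and (S3) give
$$|E(x,w)\cap\Pi|=|E\cap\Pi|-1.$$

If no two opposite sides are thick, choose $\gamma$ on no thick side. Then $|E(x,w)|=2$, so $\dim N=3$ by (S1).

Otherwise we are in case (5). By symmetry take $\gamma=e_1+e_3$. Then $E(x,w)$ consists of two consecutive roots in the plane of $e_1,e_3$, and one root with $e_2$-coordinate $\pm1$. These form a basis of the root lattice, so $N_{x,w}\cong\mathbb A^3$ by (S1). Every element of $(v,w]$ lies above some $s_\gamma v$ with $\gamma\in A$. Hence $N^\circ$ is smooth. ∎

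**Proposition 9.** *In types $B_3$ and $C_3$, if $\operatorname{Pic}(N^\circ)\ne0$, then $N$ is Gorenstein or $N^\circ$ is smooth. Hence (WY) holds.*

*Proof.* By Lemma 2(b), we may assume there is a skew line bundle. Then $|A|\ge4$, since pairwise meeting lines with independent directions are concurrent.

Suppose $A$ has $k$ elements of the form $\pm e_i\pm e_j$ and $k'$ elements on the coordinate axes. Each coordinate plane contains at most two elements, so $k+2k'\le6$. By the $A_3$ argument in Proposition 4, $k\le4$. If $k=4$, these roots fill two coordinate planes, so $k'=0$. Hence $|A|=4$.

By Lemma 8, we may assume $N$ is a toric threefold, with lattice $\mathbb ZA\subset M\subset\Lambda$. The closed subsystem $\Phi\cap\mathbb ZA$ is irreducible of rank three. So either $\mathbb ZA=\Lambda$, or $\Phi=B_3$ and $A$ consists of long roots.

Suppose $\mathbb ZA=\Lambda$. Three independent roots generate a sublattice of index $1$ or $2$, except for three long roots of $C_3$. That exception cannot occur in $A$, since any fourth root is coplanar with two of them. The coefficients of the relation among the elements of $A$ are these indices. At most two equal $2$, because roots are primitive and $\mathbb ZA=\Lambda$. So $N$ is the normalization of one of
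$$xy=zt,\qquad x^2y=zt,\qquad x^2y^2=zt,\qquad x^2y=z^2t.$$
The first three are normal hypersurfaces, hence Gorenstein. The normalization of the last is obtained by adjoining $m=xy/z$ and is
$$\operatorname{rank}\begin{pmatrix}x&t&m\\ z&m&y\end{pmatrix}\le1.$$
This is the cone over the smooth cubic scroll.

Suppose instead that $A$ consists of long roots of $B_3$. If $M=\mathbb ZA$, then $N$ is $xy=zt$. Otherwise $M=\mathbb Z^3$, and up to symmetry there are two cases.

- If $A=\{e_1\pm e_2,e_1\pm e_3\}$, then $N$ is the complete intersection $xy=m^2=zt$.
- If $A=\{e_1\pm e_3,e_2\pm e_3\}$, then $N$ is the cone over the product of a line and a smooth conic. ∎

## 6. Counterexamples and proof of Theorem B

The positive cases of Theorem B are now proved. Every other connected Dynkin diagram contains $B_4$, $C_4$, $D_5$ or $F_4$. Schubert varieties of a standard Levi subgroup are Schubert varieties of $G$. So it suffices to find, in each of these four types, a non-Gorenstein slice $N$ with $N^\circ$ Gorenstein and singular. We use Bourbaki's numbering.

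### 6.1. Types $B_4$ and $C_4$

Let $D\subset\mathbb A^6$ be defined by
$$\operatorname{rank}\begin{pmatrix}z_1&z_2&z_3^2\\ z_4&z_5&z_6\end{pmatrix}\le1.$$
It has codimension two. Its Hilbert–Burch resolution shows that it is Cohen–Macaulay of type $2$ at the origin, hence not Gorenstein there.

It is smooth wherever one of $z_1,z_2,z_3,z_6$ is nonzero. Where $z_4\ne0$, it is the hypersurface $z_1z_6=z_3^2z_4$, which has transversal $A_1$ singularities. The same holds where $z_5\ne0$. So $D$ is normal, and $D\setminus\{0\}$ is Gorenstein and singular. Being connected, $D$ is irreducible.

We realize $D$ as a slice. Write $i$ for $s_i$.

- In type $B_4$, let $v=143$, and let $w$ be the Demazure product of $1434231$.
- In type $C_4$, let $v=12143$, and let $w$ be the Demazure product of $4\,u\,43$, where $u$ is the longest element of $\langle s_1,s_2,s_3\rangle$.

In both cases $\ell(w)-\ell(v)\le4$. The table lists six roots $\gamma\in\Psi_v$ and words for $s_\gamma v$. The subword property shows that $s_\gamma v\le w$.

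| | $\gamma$ in $B_4$ | $s_\gamma v$ | $\gamma$ in $C_4$ | $s_\gamma v$ |
|---|---|---|---|---|
| $z_1$ | $e_1+e_4$ | $1432$ | $e_2-e_4$ | $2312\cdot43$ |
| $z_2$ | $e_2+e_4$ | $4321$ | $e_3-e_4$ | $3121\cdot43$ |
| $z_3$ | $e_3$ | $1434$ | $e_1-e_4$ | $1213\cdot43$ |
| $z_4$ | $e_1-e_3$ | $1423$ | $e_2+e_4$ | $4\cdot12132$ |
| $z_5$ | $e_2-e_3$ | $4231$ | $e_3+e_4$ | $4\cdot12321$ |
| $z_6$ | $e_3-e_4$ | $1343$ | $2e_1$ | $4\cdot1213\cdot4$ |

The other elements of $\Psi_v$ are:

- in $B_4$, the root $e_1+e_2$ and the roots $e_i$, $e_i+e_3$, $e_i-e_4$ for $i=1,2$;
- in $C_4$, the roots $e_1+e_2$, $e_1+e_3$, $e_2+e_3$, $2e_2$, $2e_3$.

All are sums of roots in the table. So in each case the six roots generate the cone $\sigma$. They also generate the lattice $\Lambda$. Since $\dim\sigma=4$, (S1) gives $\mathcal O(N)=\mathbb C[\sigma\cap\Lambda]$.

Give the $z_i$ the weights in the table. The equations of $D$ are homogeneous, so $D$ is a normal affine toric fourfold with the same cone and lattice. Hence $N\cong D$.

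### 6.2. Types $F_4$ and $D_5$

Failure in $D_5$ is due to Dou. The following construction, modelled on the cones of [BP], treats both types.

Delete node $1$, and let $G'/P'$ be the homogeneous space of the remaining diagram marked at node $2$. It is $LG(3,6)$ for $F_4$ and the quadric $Q^6$ for $D_5$. Choose a Schubert variety in it as follows.

- In $LG(3,6)$, take the Schubert divisor. In the opposite big cell it is the determinant hypersurface of symmetric $3\times3$ matrices.
- In $Q^6$, take the points orthogonal to the Borel-stable isotropic two-dimensional subspace. In the opposite big cell this is a quadric of rank four in $\mathbb C^5$.

In both cases we obtain the cone over a singular projective hypersurface $Y$ with $\omega_Y=\mathcal O_Y(-3)$. This cone is $N_{y,x}$, where $y$ and $x$ are the maximal coset representatives of the base point and of the Schubert variety.

Put $s=s_1$, $v=ys=sy$ and $w=sxs$. Since $X_{xs}$ is a union of fibres of $G/B\to G/P_s$, we have $N_{y,x}\subset N_{v,xs}$ in exponential coordinates. The dimensions agree, so these slices are equal. Since $x$ involves $s_2$, the positive root $x^{-1}\alpha_1$ differs from $\alpha_1$, and so $xs<w$.

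Each root $\gamma$ supporting $N_{y,x}$ satisfies $\langle\gamma,\alpha_1^\vee\rangle=-1$ and $\gamma+\alpha_1\in\Psi_v$. By (S4), $N_{v,w}$ is the closure of
$$\{Z+t[e,Z]:Z\in N_{y,x},\ t\in\mathbb C\},\qquad 0\ne e\in\mathfrak g_{-\alpha_1}.$$
This is the cone over $\mathbb P^1\times Y$. The canonical bundle of that product is $\mathcal O(-2,-3)$, so the vertex is not Gorenstein. The punctured cone is Gorenstein and singular. This completes the proof of Theorem B. ∎

## 7. Proof of Theorem C

The simply laced cominuscule cases are minuscule and are covered by Corollary 7. Schubert varieties of odd quadrics are linear spaces or quadric hypersurfaces in linear spaces, hence Gorenstein. It remains to treat $LG(n,2n)$.

Let $v$ be maximal in $vW_P$, and let $\mathcal L$ be a nontrivial line bundle on $N^\circ$. We show that $N^\circ$ is smooth. By Lemma 2(b), we may assume $\mathcal L$ is skew.

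Put $f_i=ve_i$ and $f_0=0$. The set $\Psi_v$ consists of the positive roots of the form $f_i+f_j$ with $1\le i\le j\le n$. Let $K=\{i:2f_i\in\Phi^+\}$. For distinct $i,i'\in K$, the root $f_i+f_{i'}$ lies between $2f_i$ and $2f_{i'}$, so it is not in $A$ by Lemma 1. Thus every ray of $\sigma$ is spanned by a vector
$$f_i+f_j,\qquad i\in K,\quad j\in\{0,\dots,n\}\setminus K.$$
A linear isomorphism carries these vectors to the roots $e_i-e_j$ of type $A_n$. So Proposition 4 applies to the cone and its lines.

Every parallelogram among these vectors is a rectangle $\{i,i'\}\times\{j,j'\}$. So the decomposition has exactly two summands, one changing $i$ and the other changing $j$. The rays are therefore indexed by a product $I\times J$ with $|I|,|J|\ge2$, and lines with different $i$ and different $j$ are disjoint.

The only roots of $\sigma$ outside $A$ are the $f_i+f_{i'}$ with distinct $i,i'\in I$. They occur only if $0\in J$. Each rectangle spans a face of $\sigma$ with at most one thick side. By (S2) and Lemma 8, the slice of this face is a toric threefold. This has two consequences:

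- No $f_i+f_{i'}$ lies in $E$, so $E=A$.
- The four coordinates of each rectangle satisfy a binomial relation involving all four. By the retraction in (S2), this relation holds on $N$.

All $x_\gamma$, $\gamma\in E$, are thus algebraic over those in one row and one column. By (S1),
$$\dim N\le|I|+|J|-1=\dim\sigma,$$
so $N$ is toric. Its lattice is $\mathbb ZA$, because for $j\in J\setminus\{0\}$ we have
$$f_i+f_{i'}=(f_i+f_j)-(f_{i'}+f_j)+2f_{i'}.$$
Consequently $N=(\mathbb C^I\times\mathbb C^J)/\!/\mathbb G_m$. Here $\mathbb G_m$ has weight $1$ on $\mathbb C^I$, weight $-1$ on the coordinates $j\ne0$, and weight $-2$ on the coordinate $j=0$ if it occurs. Over $N^\circ$ the $\mathbb C^I$-component is nonzero, so the action is free there and $N^\circ$ is smooth. ∎
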